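\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{appendixlemma}{Lemma}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\sP}{\mathsf P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\capm}{\operatorname{cap}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Fr}{\mathrm F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\scm}{\mu_{\rm sc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proofstep}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip}

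\title{The sharp semicircle threshold for sparse random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(A\) be the adjacency matrix of the random geometric graph with \(n\)
uniform points on \(S^{d-1}\) and edge density \(p\), where \(p\to0\) and
\(np\to\infty\).  We find the limiting spectral distribution of
\(A/\sqrt{np}\) with no assumption on \(d\).  It is a semicircle law whose
variance, a number in \([0,1]\), is given by an explicit arcsine formula.  This
yields a necessary and sufficient condition for the standard semicircle law.
Cao and Zhu proved that \(d=\Omega(np\log(1/p))\) is sufficient and conjectured
that this is optimal.  We disprove the conjecture for every sparse sequence
\(p\): the condition \(d\ge(np)^\eps\) always suffices, and when
\(np=n^{o(1)}\) the threshold is \(d\sim\log(np)/(1-\log2)\).  The spectrum is
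semicircular after a suitable normalization if and only if \(d\to\infty\).  For
\(p=\alpha/n\), the limit agrees with that of the Erd\H{o}s--R\'enyi graph if
and only if \(d\to\infty\).  The proof rests on a semicircle law for general
kernel matrices, obtained by packing spanning trees, and on a computation of how
the \(L^2\) mass of a spherical cap is spread over the spherical harmonics.
\end{abstract}

\section{Introduction}

In a random geometric graph, vertices carry hidden positions and nearby vertices
are adjacent.  We consider the spherical model \(\mathcal G(n,d,p)\).  The
positions \(X_1,\dots,X_n\) are sampled independently and uniformly from
\(S^{d-1}\), and the edges are the pairs with \(\ip{X_i}{X_j}\ge\tau\), where
\(\tau\) is calibrated so that each edge has probability \(p\).  As the
dimension grows, the dependence between edges weakens and the graph starts to
resemble the Erd\H{o}s--R\'enyi graph \(\mathcal G(n,p)\).  How large \(d\) must
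be depends on the feature being compared.  This paper settles the comparison for
the empirical spectral distribution.

\paragraph{Geometry and the spectrum}
Devroye et al.~\cite{devroye} and Bubeck et al.~\cite{bubeck} began the study of
when \(\mathcal G(n,d,p)\) and \(\mathcal G(n,p)\) are close in total variation;
see Liu et al.~\cite{liutesting} for the sparse case.  A different scale,
\(d\asymp np\log(1/p)\), governs the recovery of the positions
\cite{lischramm,maozhang}.  It also appears in bounds on the extreme
eigenvalues.  Sharpening a result of Liu et al.~\cite{liulocal}, Fernandez and
Zhu~\cite{fernandez} showed that
\(\|A-\E A\|_{\op}=O(\sqrt{np\log n}+np\tau)\) with high probability when
\(np\ge C\log n\).  The second term comes from the linear spherical harmonics,
and it is of order \(\sqrt{np}\) when \(d\asymp np\log(1/p)\).

For \(\mathcal G(n,p)\) with \(p\to0\) and \(np\to\infty\), the spectrum of
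\(A/\sqrt{np}\) follows the semicircle law \cite{tran}.  For \(p=\alpha/n\) it
follows a different law \(\nu_\alpha\) \cite{khorunzhy,bordenavelelarge}.  Cao
and Zhu~\cite{caozhu} proved that \(\mathcal G(n,d,p)\) has the same limits when
\(d=\Omega(np\log(1/p))\) and \(d=\omega(\log n)\), respectively.  To our
knowledge these are the best conditions available.  They conjectured that the
first is optimal, and they posed the problem of finding the limit below it.  We
therefore ask:
\begin{center}
\textit{What is the limiting spectral distribution of a sparse
\(\mathcal G(n,d,p)\) when \(d\) is arbitrary?}
\end{center}

For \(np\to\infty\) the answer is always a semicircle law, but its variance can
be less than one, or even zero (Theorem~\ref{thm:main}).  The variance starts to
drop at a dimension of order \((np)^{o(1)}\), which Theorem~\ref{thm:threshold}
locates.  The scale \(np\log(1/p)\) plays no role, because below it the linear
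harmonics form a matrix of rank \(d=o(n)\).  For bounded expected degree,
Theorem~\ref{thm:constant} replaces \(d=\omega(\log n)\) by the necessary
condition \(d\to\infty\).

\paragraph{Kernel random matrices}
Cheng and Singer~\cite{chengsinger} introduced expansions in orthogonal
polynomials to study matrices with entries \(f(\sqrt d\,\ip{X_i}{X_j})\) when
\(n\asymp d\); see also \cite{dovu}.  Lu and Yau~\cite{luyau},
Misiakiewicz~\cite{misiakiewicz}, and Dubova et al.~\cite{dubova} treated
\(n\asymp d^\ell\).  The picture in \cite{luyau,dubova} is that components of
degree below \(\ell\) have low rank, a component of degree \(\ell\) gives a
Marchenko--Pastur term, and those of higher degree give a semicircle.  We borrow
this splitting by degree.  Those proofs, however, approximate the kernel by a
polynomial of fixed degree.  For a cap of vanishing measure in growing
dimension, any bounded set of degrees carries a vanishing share of the \(L^2\)
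mass.  Moreover, in our setting \(n\) may be exponential in \(d\), or larger.  We
therefore prove a semicircle law for general kernels,
Proposition~\ref{prop:kernel}, which makes no reference to degree or dimension.
For spectra of kernel matrices and geometric graphs in fixed dimension, see
\cite{koltchinskii,bordenave,hirsch}.

\section{Main results}\label{sec:main}

Let \(d=d_n\ge2\) and \(p=p_n\in(0,1/2)\).  With \(X_i\) and \(\tau\) as above,
set \(A_{ij}=\1_{\{\ip{X_i}{X_j}\ge\tau\}}\) for \(i\ne j\) and \(A_{ii}=0\).  We
write \(\mu_B\) for the empirical eigenvalue distribution of a symmetric matrix
\(B\), and \(\scm\) for the semicircle law on \([-2,2]\), which has variance one.
Convergence of random measures means weak convergence in probability.  By
Lemma~\ref{lem:concentration}, all our limits also hold almost surely.

Put \(D=d-1\), \(L=\log(1/p)\), and
\[
 g(x)=(1+x)\log(1+x)-x\log x ,
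\]
an increasing bijection of \((0,\infty)\).  Define
\begin{equation}\label{eq:sigma}
 \kappa=g^{-1}\Bigl(\frac{\log n}{D}\Bigr),\qquad
 \kappa_*=\frac{e^{L/D}-1}{2},\qquad
 \sigma_n^2=\frac2\pi\arcsin\min\Biggl\{1,
 \sqrt{\frac{\kappa_*(1+\kappa_*)}{\kappa(1+\kappa)}}\Biggr\}.
\end{equation}

\begin{theorem}[Limiting law in every dimension]\label{thm:main}
Assume \(p\to0\) and \(np\to\infty\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(d\to\infty\), at any rate, then \(\mu_{A/(\sigma_n\sqrt{np})}\)
converges to \(\scm\).
\item If \(d\) is bounded, then \(\sigma_n\to0\) and \(\mu_{A/\sqrt{np}}\)
converges to \(\delta_0\).  Moreover, there are no deterministic \(z_n\in\R\)
and \(c_n>0\) for which \(\mu_{(A-z_nI)/c_n}\) converges to \(\scm\).
\end{enumerate}
Consequently, for any sequence \(d\ge2\), the measures \(\mu_{A/\sqrt{np}}\)
converge if and only if \(\sigma_n\) has a limit \(\sigma\).  The limit is then
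the centered semicircle law of variance \(\sigma^2\), read as \(\delta_0\) when
\(\sigma=0\).
\end{theorem}

Part (i) includes sequences with \(\sigma_n\to0\), for which it describes the
spectrum on a scale finer than \(\sqrt{np}\).  For bounded \(d\) we show that no
finer scale gives a semicircle, but we do not identify the law on such a scale.

To say when the variance equals one, let
\begin{equation}\label{eq:chi}
 \chi(t)=g\Bigl(\frac{e^t-1}{2}\Bigr)-t
 =\sum_{j\ge1}\frac{1-e^{-2jt}}{2j(2j+1)},\qquad t>0.
\end{equation}
The two expressions agree because they vanish at \(0\) and have derivative
\(e^t\operatorname{artanh}(e^{-t})-1\).  The function \(\chi\) is increasing and
concave, \(\chi(t)\sim\frac t2\log(1/t)\) as \(t\to0\), and
\(\chi(\infty)=1-\log2\).

\begin{theorem}[Sharp threshold]\label{thm:threshold}
Assume \(p\to0\) and \(np\to\infty\).  Then \(\mu_{A/\sqrt{np}}\) converges to
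\(\scm\) if and only if
\begin{equation}\label{eq:threshold}
 \limsup_{n\to\infty}\frac{\log(np)}{d\,\chi(L/d)}\le1 .
\end{equation}
This condition holds whenever \(d\ge(np)^\eps\) for some fixed \(\eps>0\).
\end{theorem}

In particular, the conjecture of \cite{caozhu} fails for every such sequence
\(p\).  The asymptotics of \(\chi\) make \eqref{eq:threshold} explicit in three
ranges.
\begin{enumerate}[label=(\alph*)]
\item If \(np=n^{o(1)}\), it reads \(d\ge(1-o(1))\log(np)/(1-\log2)\).  For
example, when \(np=\log n\) the threshold is about \(3.26\log\log n\), whereas
\cite{caozhu} requires \(d=\Omega(\log^2n)\).  If \(\log(np)/d\to\beta\in(0,\infty)\)
in this range, then \eqref{eq:sigma} gives the limiting variance
\[
 \sigma^2=\frac2\pi\arcsin\min\Bigl\{1,\frac{e^{1-\beta}}2\Bigr\}.
\]
\item If \(p=n^{-\gamma}\) with \(0<\gamma<1\), it reads
\(d\ge(c_\gamma-o(1))\log n\), where \(c_\gamma\) is the unique solution of
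\(c\,\chi(\gamma/c)=1-\gamma\).  For instance, \(c_{1/2}\approx4.07\).
\item If \(p=n^{-o(1)}\), it reads \(\log(d/L)\ge(2-o(1))(\log n)/L\).
\end{enumerate}

For bounded expected degree, let \(\nu_\alpha\) be the limiting spectral
distribution of the adjacency matrix of \(\mathcal G(n,\alpha/n)\) divided by
\(\sqrt\alpha\).

\begin{theorem}[Bounded expected degree]\label{thm:constant}
Let \(p=\alpha/n\) with \(\alpha>0\) fixed.  Then \(\mu_{A/\sqrt\alpha}\)
converges to \(\nu_\alpha\) if and only if \(d\to\infty\).
\end{theorem}

\paragraph{Technical overview}
The expected second moment of \(\mu_{A/\sqrt{np}}\) tends to one in every
dimension.  When \(\sigma<1\), the moments are therefore distorted by a vanishing
fraction of large eigenvalues, and these must be removed first.  We expand the
edge kernel in spherical harmonics and cut the expansion near degree
\(D\kappa\), where the number of harmonics reaches \(n\).  The part below the cut
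has rank \(o(n)\).

The part above the cut is no longer sparse or nonnegative.  We use only three
facts about it: its rows have the same \(L^2\) norm, its entries are small, and
its integral operator is small.  Proposition~\ref{prop:kernel} shows that these
force the semicircle moments.  The multigraph of a closed walk is reduced along
its two-edge cuts.  Each piece that is integrated out contains two edge-disjoint
spanning trees, and the Cauchy--Schwarz inequality separates them.

It remains to find the \(L^2\) mass above the cut.  A one-dimensional
variational problem shows that, under the spectral measure of the cap, the
Laplace eigenvalue is asymptotically \(b^2(1+\xi^2)\).  Here \(\xi\) is a
standard Cauchy variable and \(b^2\sim D^2\kappa_*(1+\kappa_*)\).  Thus the mass
starts at degree \(D\kappa_*\), and the Cauchy tail produces the arcsine in
\eqref{eq:sigma}.  This law has no atoms, which explains why no
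Marchenko--Pastur term appears.

\paragraph{Organization of the paper}
Section~\ref{sec:kernel} proves the semicircle law for general kernels.
Sections~\ref{sec:proof-main}, \ref{sec:proof-threshold}
and~\ref{sec:proof-constant} prove the three theorems in order.  The estimates
on the harmonic coefficients of a cap are in Appendix~\ref{sec:caps}.

\paragraph{Notation}
We write \(x\sim y\) if \(x/y\to1\), and \(x\asymp y\) if the ratio stays between
two positive constants.  Unless stated otherwise, \(c,C>0\) are absolute
constants whose values may vary.  The singular values of \(B\) are
\(s_1(B)\ge s_2(B)\ge\cdots\), and \(\|B\|_{\Fr}\) is its Frobenius norm.  We use
two standard perturbation bounds \cite[Appendix~A]{baisilverstein}.  The
distribution functions of \(\mu_B\) and \(\mu_{B'}\) differ by at most
\(\rank(B-B')/n\), and the cube of their L\'evy distance is at most
\(\|B-B'\|_{\Fr}^2/n\).

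\section{A semicircle law for kernel matrices}\label{sec:kernel}

In this section \(X_1,\dots,X_n\) are independent samples from an arbitrary
probability space \((\Omega,\sP)\).  A \emph{kernel} is a bounded measurable
function \(h:\Omega^2\to\R\), and \(T_h\) is its integral operator on
\(L^2(\sP)\).  The \emph{kernel matrix} of a symmetric kernel \(h\) has entries
\(h(X_i,X_j)\) off the diagonal and zeros on it.

\begin{proposition}[Kernel semicircle law]\label{prop:kernel}
Let \(0<\eps\le1\), and let \(h\) be a symmetric kernel such that
\begin{equation}\label{eq:kernel-hyp}
 n\int h(x,y)^2\,d\sP(y)=1\quad\text{for all }x,\qquad
 \sup|h|\le\eps,\qquad n\|T_h\|_{\op}\le\eps .
\end{equation}
Then its kernel matrix \(H\) satisfies, for every integer \(q\ge1\),
\[
 \Bigl|\E\frac1n\Tr H^q-\int x^q\,d\scm\Bigr|\le C_q\eps ,
\]
where \(C_q\) depends only on \(q\).  In particular, if \(\Omega,\sP,h,\eps\)
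depend on \(n\) and \(\eps\to0\), then \(\mu_H\) converges to \(\scm\).
\end{proposition}

The passage from means to random measures is a known concentration argument;
see Guntuboyina and Leeb~\cite{guntuboyina}.

\begin{lemma}[Concentration]\label{lem:concentration}
Let \(H=H_n\) be kernel matrices, \(t_n\) real numbers, and \(\mu\) a probability
measure.  If \(\E\mu_{H+t_nI}\to\mu\) weakly, then \(\mu_{H+t_nI}\to\mu\) weakly
almost surely.
\end{lemma}

\begin{proof}
Let \(\varphi\in C^1_c(\R)\).  Resampling one point changes \(H\) by a matrix of
rank at most two, so it changes \(\int\varphi\,d\mu_{H+t_nI}\) by at most
\(2\|\varphi'\|_1/n\).  By the bounded differences inequality, this integral
deviates from its mean by more than \(u\) with probability at most
\(2\exp(-nu^2/(2\|\varphi'\|_1^2))\).  Apply the Borel--Cantelli lemma to a
countable dense set of functions \(\varphi\).
\end{proof}

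\subsection{Integrals over Eulerian multigraphs}

Let \(m=n\sP\).  For the rest of this section, \(L^2\) norms and operator norms
are taken with respect to \(m\).  For a kernel \(h\), not necessarily symmetric,
put \(\|h\|_\infty=\sup|h|\) and
\[
 \|h\|_*=\max\Bigl\{\sup_x\|h(x,\cdot)\|_2,\ \sup_y\|h(\cdot,y)\|_2,\
 n\|T_h\|_{\op}\Bigr\}.
\]
The last entry is the norm of the integral operator of \(h\) on \(L^2(m)\).  We
call \(h\) \emph{contractive} if \(\|h\|_\infty\le1\) and \(\|h\|_*\le1\).

Let \(G\) be a loopless multigraph in which each edge \(e\) has an orientation
\((u,v)\) and a contractive kernel \(h_e\).  An edge can be reversed by
transposing its kernel, which preserves both norms.  Set
\[
 W_G(x)=\prod_{e=(u,v)}h_e(x_u,x_v),\qquad
 I(G)=\int W_G\,dm^{\otimes V(G)} .
\]
Sums of this type for matrices of bounded operator norm are estimated in
\cite[Appendix~A]{baisilverstein} and by Mingo and Speicher~\cite{mingospeicher}.
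Those bounds concern counting measure.  For a general measure we need the row
norms too, and we also need to gain a small factor.  Our tool is the theorem of
Nash-Williams~\cite{nashwilliams} and Tutte~\cite{tutte}: a multigraph has two
edge-disjoint spanning trees if every partition of its vertices into \(r\) parts
is crossed by at least \(2(r-1)\) edges.

\begin{lemma}[Two spanning trees]\label{lem:trees}
Suppose that every partition of \(V(G)\) into \(r\ge2\) parts is crossed by at
least \(2r-1\) edges.  Let \(\beta(G)=\min_e\min\{\|h_e\|_\infty,\|h_e\|_*\}\),
with \(\beta(G)=1\) if \(G\) is a single vertex.  Then, for all vertices \(a,a'\)
and all \(\varphi,\psi\in L^2(m)\),
\[
 \int|\varphi(x_a)\psi(x_{a'})W_G(x)|\,dm^{\otimes V(G)}
 \le\beta(G)\|\varphi\|_2\|\psi\|_2 .
\]
\end{lemma}

\begin{proof}
For a single vertex this is the Cauchy--Schwarz inequality.  Otherwise, let
\(\mathcal T,\mathcal T'\) be edge-disjoint spanning trees.  Integrating from the
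leaves of \(\mathcal T\) toward \(a\) gives
\[
 \int\varphi(x_a)^2W_{\mathcal T}(x)^2\,dm^{\otimes V(G)}
 \le\|\varphi\|_2^2\prod_{e\in\mathcal T}\|h_e\|_*^2 ,
\]
and similarly for \(\psi\) and \(\mathcal T'\).  By the Cauchy--Schwarz
inequality, the integral in the lemma is at most
\[
 \|\varphi\|_2\|\psi\|_2\prod_{e\in\mathcal T\cup\mathcal T'}\|h_e\|_*
 \prod_{e\notin\mathcal T\cup\mathcal T'}\|h_e\|_\infty .
\]
Fix an edge \(e\).  The Nash-Williams--Tutte theorem applies to \(G-e\), so the
two trees can be chosen to avoid \(e\).  This gives the factor
\(\|h_e\|_\infty\).  Now add \(e\) to \(\mathcal T\) and delete another edge of
the resulting cycle.  The new pair of trees gives the factor \(\|h_e\|_*\).  In
both cases all other factors are at most one.
\end{proof}

\begin{lemma}[Eulerian graph bound]\label{lem:eulerian}
Let \(G\) be connected, with at least two vertices and with all degrees even.
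Then
\[
 |I(G)|\le n\min_e\|h_e\|_* .
\]
If all degrees are at least four, then also \(|I(G)|\le n\max_e\|h_e\|_\infty\).
\end{lemma}

\begin{proof}
We use induction on the number of vertices.  Let \(\partial U\) be the set of
edges leaving a vertex set \(U\).  If \(U\) is nonempty and proper, then
\(|\partial U|\) is positive and even.

\proofstep{Step 1: Graphs without a two-edge cut.}
Suppose that \(|\partial U|\ge4\) for all such \(U\).  Then a partition into
\(r\ge2\) parts is crossed by at least \(2r\) edges.  Lemma~\ref{lem:trees} with
\(\varphi=\psi=1\) gives \(|I(G)|\le n\beta(G)\), which implies both assertions.

\proofstep{Step 2: Integrating out one side of a cut.}
Otherwise, choose an inclusion-minimal set \(S\) with \(|\partial S|=2\).  Every
nonempty \(U\subsetneq S\) has \(|\partial U|\ge4\).  A partition of \(S\) into
\(r\ge2\) parts is therefore crossed by at least \((4r-2)/2=2r-1\) edges of the
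induced graph \(G[S]\).  So Lemma~\ref{lem:trees} applies to \(G[S]\).

Orient the two cut edges as \(e_1=(u,a)\) and \(e_2=(a',u')\), with
\(a,a'\in S\).  By Lemma~\ref{lem:trees}, there is an operator \(\mathcal B\) on
\(L^2(m)\), of norm at most \(\beta(G[S])\), such that
\[
 \ip{\varphi}{\mathcal B\psi}
 =\int\varphi(x_a)\psi(x_{a'})W_{G[S]}(x)\,dm^{\otimes S}.
\]
Integrating over the variables in \(S\) replaces all edges that meet \(S\) by one
edge \((u,u')\), with kernel
\[
 \widetilde h(x,y)=\ip{h_{e_1}(x,\cdot)}{\mathcal B\,h_{e_2}(\cdot,y)} .
\]
Let \(\mathcal H_1,\mathcal H_2\) be the integral operators of
\(h_{e_1},h_{e_2}\) on \(L^2(m)\).  The operator of \(\widetilde h\) is
\(\mathcal H_1\mathcal B\mathcal H_2\), its rows are
\(\mathcal H_2^*\mathcal B^*h_{e_1}(x,\cdot)\), and its columns are
\(\mathcal H_1\mathcal B\,h_{e_2}(\cdot,y)\).  Hence
\[
 \max\{\|\widetilde h\|_\infty,\|\widetilde h\|_*\}
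 \le\gamma:=\beta(G[S])\,\|h_{e_1}\|_*\|h_{e_2}\|_* .
\]
Note that \(\gamma\le\|h_e\|_*\le1\) for every edge \(e\) that meets \(S\).

\proofstep{Step 3: The induction.}
Each component of \(G-S\) sends a positive even number of edges to \(S\), so
\(G-S\) is connected.  We claim that
\begin{equation}\label{eq:induction}
 |I(G)|\le n\gamma,\qquad |I(G)|\le n\|h_e\|_*\quad\text{for every edge \(e\) of }G-S.
\end{equation}
If \(u\ne u'\), apply the induction hypothesis to \(G-S\) together with the new
edge.  If \(G-S\) is a single vertex, then
\(I(G)=\int\widetilde h(x,x)\,dm(x)\), and the claim is immediate.  In the
remaining case, \(u=u'\) and \(G-S\) has an edge at \(u\).  Multiply the kernel
of that edge by \(\widetilde h(x_u,x_u)\).  Both of its norms become at most
\(\gamma\) times their former values, and the induction hypothesis applies to
\(G-S\).

The first assertion follows from \eqref{eq:induction}.  If all degrees are at
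least four, then \(|S|\ge2\), so
\(\gamma\le\beta(G[S])\le\max_e\|h_e\|_\infty\).  This gives the second.
\end{proof}

\subsection{Trace moments}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
Group the closed walks of length \(q\) in \(\Tr H^q\) by their pattern \(\Pi\) of
equal indices.  Since \(H\) has zero diagonal, each relevant pattern defines a
connected loopless multigraph \(G_\Pi\) with \(q\) edges and even degrees.  Give
every edge the kernel \(h\), which is contractive by \eqref{eq:kernel-hyp}.  If
\(v\) is the number of vertices of \(G_\Pi\), then
\begin{equation}\label{eq:patterns}
 \E\frac1n\Tr H^q=\sum_\Pi\frac{n(n-1)\cdots(n-v+1)}{n^v}\cdot\frac{I(G_\Pi)}n .
\end{equation}

Suppose that a vertex has degree two and both of its edges lead to the same
neighbor.  By the first condition in \eqref{eq:kernel-hyp}, deleting this vertex
does not change \(I\).  Repeat the deletion as long as possible.  The process
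ends in a single vertex exactly when \(G_\Pi\) is a tree with every edge doubled,
and then \(I(G_\Pi)=n\).  As in Wigner's theorem, the number of such patterns is
\(\int x^q\,d\scm\).

For any other pattern we reach a graph \(G\) with at least two vertices.  If all
its degrees are at least four, then \(|I(G)|\le n\eps\) by the second assertion
of Lemma~\ref{lem:eulerian}.  Otherwise \(G\) has a vertex of degree two with
distinct neighbors.  Integrating it out joins these neighbors by the kernel
\[
 h^{(2)}(x,y)=\int h(x,z)h(z,y)\,dm(z).
\]
The Cauchy--Schwarz inequality gives \(\|h^{(2)}\|_\infty\le1\), and the operator
bound in \eqref{eq:kernel-hyp} gives \(\|h^{(2)}\|_*\le\eps\).  The first
assertion of Lemma~\ref{lem:eulerian} now gives \(|I(G)|\le n\eps\).

The number of patterns depends only on \(q\).  The first fraction in
\eqref{eq:patterns} is \(1+O_q(1/n)\), and \(1/n\le\eps^2\) by
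\eqref{eq:kernel-hyp}.  This proves the moment bound.  If \(\eps\to0\), the
method of moments gives \(\E\mu_H\to\scm\), and Lemma~\ref{lem:concentration}
completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

From now on \(\sP\) is the uniform measure on \(S^{d-1}\), and
\(f(x,y)=\1_{\{\ip xy\ge\tau\}}\).  Write \(\tau=\cos\theta\) with
\(0<\theta<\pi/2\).  The angle between two uniform points has density
\(w(t)=c_D\sin^{D-1}t\) on \((0,\pi)\).  Put
\begin{equation}\label{eq:b}
 w_\theta=w(\theta),\qquad b=\frac{w'(\theta)}{2w(\theta)}=\frac{D-1}2\cot\theta .
\end{equation}

\subsection{Harmonic decomposition}

We recall some standard facts \cite[Chapter~1]{daixu}.  The spherical harmonics
of degree \(k\) form an eigenspace of \(-\Delta\) with eigenvalue
\(\Lambda_k=k(k+D-1)\).  Its dimension is \(N_0=1\) for \(k=0\), and
\(N_k=\binom{k+D-1}{D-1}+\binom{k+D-2}{D-1}\) for \(k\ge1\).  With
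\(B_k=\binom{k+D}{D}\), it follows that
\begin{equation}\label{eq:dimensions}
 \frac{D}{k+D}B_k\le N_k\le\frac{2D}{k+D}B_k,\qquad \sum_{i\le k}N_i\le2B_k .
\end{equation}
The kernel \(Z_k(x,y)\) of the projection onto this eigenspace depends only on
\(\ip xy\), and \(|Z_k(x,y)|\le Z_k(x,x)=N_k\).  By the Funk--Hecke formula,
\(T_f\) acts on the eigenspace as a scalar \(\lambda_k\).  Thus
\(f(x,\cdot)=\sum_k\lambda_kZ_k(x,\cdot)\) in \(L^2(\sP)\), with \(\lambda_0=p\).
Define
\begin{equation}\label{eq:energy}
 a_k=N_k\lambda_k^2,\qquad V(j)=\sum_{k>j}a_k,\qquad
 F(s)=\sum_{k\ge0}a_k\frac{\Lambda_k}{\Lambda_k+s}.
\end{equation}
Parseval's identity gives \(\sum_ka_k=p\).

For \(j\ge0\), let \(f_j=f-\sum_{k\le j}\lambda_kZ_k\), so that
\(\int f_j(x,y)^2\,d\sP(y)=V(j)\) for every \(x\).  Let \(A_j\) be the kernel
matrix of \(f_j\).  Let \(R_j\) be the matrix with entries
\(\sum_{k\le j}\lambda_kZ_k(X_i,X_{i'})\), including the diagonal, and let
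\(\ell_j=\sum_{k\le j}N_k\lambda_k\) be the common value of its diagonal entries.
Then
\begin{equation}\label{eq:decomposition}
 A=A_j+R_j-\ell_jI,\qquad \rank R_j\le2B_j,\qquad
 \E\|A_j\|_{\Fr}^2\le n^2V(j).
\end{equation}
Likewise, \(\E\|A_j-A_{j'}\|_{\Fr}^2\le n^2(V(j)-V(j'))\) for \(j\le j'\).

\subsection{Diverging dimension}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Set
\[
 k_*=D\kappa_*,\qquad k_0=D\kappa,\qquad k_1=\max\{k_*,k_0\},\qquad
 \bar\Lambda=k_1(k_1+D),\qquad S_n=\sigma_n\sqrt{np}.
\]
We have \(k_1\ge k_*\ge L/2\to\infty\).  By \eqref{eq:sigma} and
Lemma~\ref{lem:parameters},
\begin{equation}\label{eq:sigma-size}
 \sigma_n^2=\frac2\pi\arcsin\sqrt{\frac{k_*(k_*+D)}{\bar\Lambda}},\qquad
 p\sigma_n^2\asymp\frac{w_\theta}{\sqrt{\bar\Lambda}} .
\end{equation}
Let \(\Psi(k)=Dg(k/D)\), so that \(\Psi(k_0)=\log n\).  Stirling's formula gives,
for integers \(k\ge1\),
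\begin{equation}\label{eq:entropy}
 \Psi(k)-C\log(2\min\{k,D\})\le\log B_k\le\Psi(k).
\end{equation}
Since \(k\Psi'(k)=k\log(1+D/k)\ge\frac12\min\{k,D\}\), we also have
\begin{equation}\label{eq:growth}
 \Psi(k')-\Psi(k)\ge\tfrac12\min\{k,D\}\log(k'/k),\qquad 0<k\le k'.
\end{equation}

\proofstep{Step 1: The normalization diverges.}
By \eqref{eq:chi}, \(\Psi(k_*)=L+D\chi(L/D)\ge L\).  If \(k_0>k_*\), then
\(\log(np)\ge\Psi(k_0)-\Psi(k_*)\), and \eqref{eq:growth} shows that
\(\log(k_0/k_*)=o(\log(np))\).  In all cases, therefore,
\(\sigma_n^2\ge\frac2\pi k_*/k_1=(np)^{-o(1)}\).  Hence \(S_n\to\infty\).

\proofstep{Step 2: Two cutoffs.}
For \(\eps\in(0,1)\), let
\[
 j_-=\max\{k:B_k\le\eps n\},\qquad j_+=\max\{k:B_k\le n/\eps\}.
\]
First keep \(\eps\) fixed, and fix \(\eta\in(0,1)\).  For
\(k'=\lceil(1+\eta)k_1\rceil\), the estimates \eqref{eq:entropy} and
\eqref{eq:growth} give
\[
 \log\frac{B_{k'}}n\ge\tfrac12\min\{k_1,D\}\log(1+\eta)
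 -C\log(2\min\{k',D\})\longrightarrow\infty .
\]
Thus \(j_+<k'\) for large \(n\).  When \(k_1=k_0\), the same estimates for
\(k''=\lfloor(1-\eta)k_1\rfloor\) give
\(\log(B_{k''}/n)\le\frac12\min\{k'',D\}\log(1-\eta)\to-\infty\), so
\(j_-\ge k''\).  As \(\eta\) is arbitrary, \(\max\{j_\pm,k_*\}\sim k_1\).
Lemma~\ref{lem:parameters} and \eqref{eq:sigma-size} now yield
\begin{equation}\label{eq:cutoffs}
 \max\{b^2,\Lambda_{j_\pm}\}\sim\bar\Lambda,\qquad V(j_\pm)\sim p\sigma_n^2 .
\end{equation}
This holds for every fixed \(\eps\).  We may therefore let \(\eps=\eps_n\to0\) so
slowly that \(\eps n\ge1\), that \eqref{eq:cutoffs} remains true, and that
\begin{equation}\label{eq:window}
 V(j_-)-V(j_+)\le\eps^2p\sigma_n^2
\end{equation}
for all large \(n\).  We use this sequence \(\eps\) from now on.

\proofstep{Step 3: The low degrees are uniformly small.}
We claim that
\begin{equation}\label{eq:low}
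 \sum_{k\le j_+}N_k|\lambda_k|=o(S_n).
\end{equation}
The term \(k=0\) equals \(p\).  By the Cauchy--Schwarz inequality,
\eqref{eq:dimensions} and \eqref{eq:window}, the terms with \(j_-<k\le j_+\)
contribute at most
\((2n/\eps)^{1/2}(\eps^2p\sigma_n^2)^{1/2}=\sqrt{2\eps}\,S_n\).

For the other terms, let \(j=j_-\), which we may assume is positive.  For
\(D\ge3\) and \(k\ge1\), the inequality \(2k\cdot k!\ge(k+1)!\) gives
\[
 \frac{N_k}{\Lambda_k}\le\frac{2(k+D-2)!}{k\cdot k!\,(D-1)!}
 \le\frac4{(D-1)(D-2)}\binom{k+D-2}{D-3}.
\]
Summing over \(k\), we obtain
\[
 \sum_{k=1}^j\frac{N_k}{\Lambda_k}
 \le\frac4{(D-1)(D-2)}\binom{j+D-1}{D-2}
 =\frac{4D\,B_j}{(D-2)(j+1)(j+D)}\le\frac{12B_j}{\Lambda_j}.
\]
The Cauchy--Schwarz inequality and Lemma~\ref{lem:resolvent} then give
\[
 \Bigl(\sum_{k=1}^jN_k|\lambda_k|\Bigr)^2
 \le F(\Lambda_j)\sum_{k=1}^jN_k\Bigl(1+\frac{\Lambda_j}{\Lambda_k}\Bigr)
 \le\frac{7w_\theta B_j}{\sqrt{b^2+\Lambda_j}}\le C\eps S_n^2 .
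\]
The last step uses \(B_j\le\eps n\), \eqref{eq:cutoffs} and
\eqref{eq:sigma-size}.  This proves \eqref{eq:low}.

\proofstep{Step 4: The high degrees have small eigenvalues.}
We next show that
\begin{equation}\label{eq:high}
 n\lambda_k^2\le C\eps p\sigma_n^2\qquad\text{for all }k>j_+ .
\end{equation}
For these \(k\) we have \(B_k>n/\eps\).  If \(k\le D\), then \(N_k\ge B_k/2\) and
\(a_k\le V(j_+)\), so \eqref{eq:high} follows from \eqref{eq:cutoffs}.

Let \(k>D\).  Then \(N_k\ge DB_k/(2k)\) and \(\Lambda_k\ge k^2\), so
Lemma~\ref{lem:pointwise} gives
\[
 n\lambda_k^2\le\frac{2kn}{DB_k}\cdot\frac{CDw_\theta}{\Lambda_k}
 \le\frac{C\eps w_\theta}{k}.
\]
By \eqref{eq:sigma-size}, it is enough to check that \(\bar\Lambda\le Ck^2\).
Since \(B_k>n\), the upper bound in \eqref{eq:entropy} gives \(k>k_0\).  Also
\(e^L\le n<B_k\le(2ek/D)^D\), whence \(k\ge De^{L/D}/(2e)\ge k_*/e\).  So \(k_1\)
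and \(D\) are both at most \(ek\), as required.

\proofstep{Step 5: Conclusion.}
Let \(h=f_{j_+}/\sqrt{nV(j_+)}\).  It satisfies the first condition in
\eqref{eq:kernel-hyp} exactly, and \(\sqrt{nV(j_+)}\sim S_n\).  By Steps~1, 3
and~4,
\[
 \sup|h|\le\frac{1+o(S_n)}{\sqrt{nV(j_+)}}\to0,\qquad
 n\|T_h\|_{\op}=\sup_{k>j_+}\sqrt{\frac{n\lambda_k^2}{V(j_+)}}\to0 .
\]
Proposition~\ref{prop:kernel} shows that \(\mu_{A_{j_+}/S_n}\) converges to
\(\scm\).  Finally, \eqref{eq:decomposition} gives
\[
 A-A_{j_+}=R_{j_-}-\ell_{j_-}I+(A_{j_-}-A_{j_+}).
\]
The first term has rank at most \(2\eps n=o(n)\).  The second is a shift of size
\(o(S_n)\), by \eqref{eq:low}.  The third has expected squared Frobenius norm at
most \(\eps^2nS_n^2\), by \eqref{eq:window}.  After division by \(S_n\), none of
them affects the limit.
\end{proof}

\subsection{Bounded dimension}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
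By passing to subsequences, we may take \(D\) to be constant.  In this proof
\(c\) and \(C\) may depend on \(D\), but not on the parameters \(\delta\) and
\(M\) below.  We have \(\kappa\sim n^{1/D}/e\) and \(\kappa_*\sim p^{-1/D}/2\),
so \(\sigma_n\to0\).  Also
\[
 \theta\to0,\qquad p\asymp\theta^D,\qquad w_\theta\asymp\theta^{D-1},\qquad
 b\le C/\theta,\qquad N_k\asymp k^{D-1}\quad(k\ge1).
\]
Fix a small \(\delta>0\) and let \(j=\lfloor\delta n^{1/D}\rfloor\).  Then
\(j\theta\to\infty\).  Lemma~\ref{lem:tail} with \(\Lambda=\Lambda_i\), and
Lemma~\ref{lem:pointwise}, give
\begin{equation}\label{eq:fixed}
 V(i)\sim\frac{w_\theta}{\pi i}\quad\text{uniformly in }i\ge j,\qquad
 |\lambda_k|\le C\sqrt{w_\theta}\,k^{-(D+1)/2}\quad(k\ge1).
\end{equation}
The uniformity holds because Lemma~\ref{lem:tail} allows arbitrary sequences.

\proofstep{Step 1: Collapse on the scale \(\sqrt{np}\).}
In \eqref{eq:decomposition} we have \(\rank R_j\le C\delta^Dn\) and
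\(|\ell_j|\le\sqrt{2B_jp}\le C\delta^{D/2}\sqrt{np}\).  Moreover,
\(V(j)/p\le C/(j\theta)\to0\).  Letting \(n\to\infty\) and then \(\delta\to0\)
shows that \(\mu_{A/\sqrt{np}}\) converges to \(\delta_0\).

\proofstep{Step 2: A semicircle limit would bound the singular values of \(A_j\).}
Suppose that \(\mu_{(A-z_nI)/c_n}\) converges to \(\scm\).  Put
\[
 v=\sqrt{nw_\theta/j},\qquad y=z_n+\ell_j,\qquad r=2B_j+j^D+1\asymp j^D .
\]
For large \(n\) we have \(\E\|A_j\|_{\Fr}^2\le nv^2\).  Take \(\delta\) so small
that \(r\le n/10\).  Since \(\scm((1/2,2])>1/4\) and \(j^D\sim\delta^Dn\), the
following event \(\mathcal E\) has probability tending to one.  At least \(n/4\)
eigenvalues of \(A-z_nI\) lie above \(c_n/2\), at least \(n/4\) lie below
\(-c_n/2\), and at most \(j^D\) lie outside \([-3c_n,3c_n]\).

Now \(A_j=(A-z_nI)+yI-R_j\) and \(\rank R_j\le2B_j\).  On \(\mathcal E\),
therefore, at least \(n/10\) singular values of \(A_j\) are at least
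\(|y|+c_n/2\), while \(s_r(A_j)\le|y|+3c_n\).  The first fact and the Frobenius
bound force \(|y|+c_n\le Cv\).  Hence \(s_r(A_j)\le Cv\) on \(\mathcal E\).  Off
\(\mathcal E\), use \(\E s_r(A_j)^2\le nv^2/r\le C\delta^{-D}v^2\) and the
Cauchy--Schwarz inequality.  We conclude that, for large \(n\),
\begin{equation}\label{eq:singular}
 \E s_r(A_j)\le Cv .
\end{equation}

\proofstep{Step 3: A test matrix.}
Fix an integer \(M\ge2\), and set \(N=\sum_{j<k\le Mj}N_k\le C(Mj)^D\).  Decrease
\(\delta\), depending on \(M\), so that \(N^2\le nj^D\).  Choose an orthonormal
basis \(Y_1,\dots,Y_N\) of the harmonics with degrees in \((j,Mj]\), each
\(Y_l\) having a single degree.  Let \(\Phi\) be the \(n\times N\) matrix with
entries \(Y_l(X_i)/\sqrt n\).  Let \(\Sigma\) be the diagonal matrix of the signs
\(\pm1\) of the corresponding \(\lambda_k\), and put \(Q=\Phi\Sigma\Phi^\top\).
By orthogonality,
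\[
 \E\Tr(A_jQ)=(n-1)\sum_{j<k\le Mj}N_k|\lambda_k| .
\]
The second part of \eqref{eq:fixed} gives
\(N_k|\lambda_k|\ge cw_\theta^{-1/2}j^{(D-1)/2}ka_k\) for \(k>j\).  The first
part gives
\[
 \sum_{j<k\le Mj}ka_k\ge\sum_{i=j}^{Mj-1}\bigl(V(i)-V(Mj)\bigr)
 \ge w_\theta\Bigl(\frac{\log M}4-1\Bigr).
\]
Therefore, if \(\log M>4\),
\begin{equation}\label{eq:test-lower}
 \E\Tr(A_jQ)\ge c(\log M-4)\sqrt n\,v\,j^{D/2}.
\end{equation}

\proofstep{Step 4: The contradiction.}
Let \(\Gamma=\Phi^\top\Phi\).  Since \(\sum_lY_l(x)^2=N\) for every \(x\), we
have \(\Tr\Gamma=N\).  Also \(\Gamma\) is an average of \(n\) independent
matrices with mean \(I\) and Frobenius norm \(N\), so
\(\E\|\Gamma-I\|_{\Fr}^2\le N^2/n\le j^D\).  Horn's inequalities for the singular
values of a product \cite[Section~3.3]{hornjohnson} give
\[
 \sum_is_i(Q)\le N,\qquad
 \sum_{i\le r}s_i(Q)^2\le\sum_{i\le r}s_i(\Gamma)^2\le2r+2\|\Gamma-I\|_{\Fr}^2 .
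\]
Splitting the bound \(|\Tr(A_jQ)|\le\sum_is_i(A_j)s_i(Q)\) at \(i=r\), we get
\[
 |\Tr(A_jQ)|\le\|A_j\|_{\Fr}\bigl(2r+2\|\Gamma-I\|_{\Fr}^2\bigr)^{1/2}
 +Ns_r(A_j).
\]
By the Cauchy--Schwarz inequality, \eqref{eq:singular} and
\(N\le\sqrt n\,j^{D/2}\), the right side has expectation at most
\(C\sqrt n\,v\,j^{D/2}\).  For large \(M\) this contradicts
\eqref{eq:test-lower}.
\end{proof}

For the last statement of Theorem~\ref{thm:main}, note that every subsequence has
a further subsequence along which \(\sigma_n\) tends to some \(\sigma\in[0,1]\)
and \(d\) is either constant or divergent.  Along it, parts (i) and (ii) show
that \(\mu_{A/\sqrt{np}}\) converges to the semicircle law of variance
\(\sigma^2\).  Distinct values of \(\sigma\) give distinct laws, and the
statement follows.

\section{Proof of Theorem~\ref{thm:threshold}}\label{sec:proof-threshold}

By Theorem~\ref{thm:main}, convergence to \(\scm\) is equivalent to
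\(\sigma_n\to1\).  By \eqref{eq:sigma}, this is equivalent to
\(\limsup\kappa/\kappa_*\le1\).  The definitions give
\begin{equation}\label{eq:ratio}
 \frac{\log(np)}{D\chi(L/D)}-1=\frac{g(\kappa)-g(\kappa_*)}{\chi(L/D)} .
\end{equation}
This is nonpositive when \(\kappa\le\kappa_*\).  The function
\(g'(x)=\log(1+1/x)\) decreases and \(xg'(x)\) increases.  For
\(\kappa>\kappa_*\), it follows that
\[
 \log\frac\kappa{\kappa_*}\le\frac{g(\kappa)-g(\kappa_*)}{\kappa_*g'(\kappa_*)}
 \le\frac\kappa{\kappa_*}-1 .
\]
As a function of \(t=L/D\), the ratio \(\chi(t)/(\kappa_*g'(\kappa_*))\) is
continuous and positive, with limits \(1\) at zero and \(1-\log2\) at infinity.
It therefore lies between two positive constants.  So
\(\limsup\kappa/\kappa_*\le1\) if and only if \eqref{eq:ratio} has nonpositive
upper limit.  This is \eqref{eq:threshold} with \(D\) in place of \(d\).

Either form of the condition forces \(d\to\infty\), because \(\chi\) is bounded.
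As \(\chi\) is increasing and concave,
\(D\chi(L/D)\le d\chi(L/d)\le(d/D)\,D\chi(L/D)\).  The two forms are therefore
equivalent.

Finally, suppose that \(d\ge(np)^\eps\).  For each fixed \(L_0>0\) and large
\(n\), we have \(d\chi(L/d)\ge d\chi(L_0/d)\sim\frac12L_0\log d\).  Taking
\(L_0=2/\eps\) gives \eqref{eq:threshold}.\qed

\section{Proof of Theorem~\ref{thm:constant}}\label{sec:proof-constant}

We follow the comparison of trace moments in \cite[Section~5]{caozhu}, replacing
the correlation estimate used there by a direct bound on cycles.  That geometric
graphs of bounded degree become tree-like as \(d\to\infty\) is a familiar idea
from continuum percolation; see Penrose~\cite{penrose}.

For a connected simple graph \(G\) on \(v\) vertices, let \(t(G)\) be the
probability that all its edges are present.  Integrating out leaves shows that
\(t(G)=p^{v-1}\) for a tree.  Hence \(t(G)\le p^{v-1}\) in general.  Let
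\(\capm(u)=\int_0^uw\) be the measure of a cap of angular radius \(u\).  The ratio
\[
 \frac{\capm(u)}{\sin^Du}=c_D\int_0^1\frac{y^{D-1}\,dy}{\sqrt{1-y^2\sin^2u}}
\]
increases on \((0,\pi/2)\), so
\begin{equation}\label{eq:cap-ratio}
 \capm(u)\le p\,(\sin u/\sin\theta)^D,\qquad 0<u\le\theta .
\end{equation}

\begin{lemma}[Cycles]\label{lem:cycles}
If \(G\) is connected, has \(v\) vertices, and contains a cycle, then
\[
 t(G)\le p^{v-1}\bigl(2^{-D/2}+e^{-D\cos^2\theta/32}\bigr).
\]
\end{lemma}

\begin{proof}
Pass to a connected spanning subgraph with exactly one cycle, and integrate out
its leaves.  It then suffices to treat a cycle of length \(v\ge3\).  Let
\(\mathcal C_x\) be the cap of radius \(\theta\) about \(x\).  Start at \(x\),
and move \(v-2\) times to a uniform point of the cap about the current position.
The endpoint \(Y\) has density at most \(1/p\), and
\[
 t(G)=p^{v-1}\,\E\bigl[\sP(\mathcal C_x\cap\mathcal C_Y)/p\bigr].
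\]
The quantity in brackets is at most one.  By \eqref{eq:cap-ratio}, the angle
between \(x\) and \(Y\) is below \(\theta/2\) with probability at most
\((2\cos(\theta/2))^{-D}\le2^{-D/2}\).

If the angle is at least \(\theta/2\), then \(\|x+Y\|\le2\cos(\theta/4)\).  Every
\(z\in\mathcal C_x\cap\mathcal C_Y\) has \(\ip z{x+Y}\ge2\cos\theta\).  The
intersection thus lies in a cap of radius \(u\), where
\(\cos u=\cos\theta/\cos(\theta/4)\).  Since
\[
 \frac{\sin^2u}{\sin^2\theta}=1-\cot^2\theta\tan^2(\theta/4)
 \le1-\frac{\cos^2\theta}{16},
\]
another application of \eqref{eq:cap-ratio} finishes the proof.
\end{proof}

Let \(p=\alpha/n\).  For a pattern \(\Pi\) of closed walks of length \(q\), let
\(\bar G_\Pi\) be the underlying simple graph and \(v\) its number of vertices.
Then
\begin{equation}\label{eq:sparse-moments}
 \E\frac1n\Tr\Bigl(\frac A{\sqrt\alpha}\Bigr)^q
 =\alpha^{-q/2}\sum_\Pi(n-1)\cdots(n-v+1)\,t(\bar G_\Pi).
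\end{equation}
Each summand is at most \(\alpha^{v-1}\), whatever the dimension.

Suppose that \(d\to\infty\).  Then \(D\cos^2\theta\to\infty\) by
Lemma~\ref{lem:parameters}, so Lemma~\ref{lem:cycles} shows that only trees
survive in \eqref{eq:sparse-moments}.  The limit is
\(m_q=\sum\alpha^{v-1-q/2}\), summed over the patterns whose underlying graph is
a tree.  The same count gives the same limit for \(\mathcal G(n,\alpha/n)\).
There are at most \(q^q\) patterns, so the \(m_q\) satisfy Carleman's condition.
They are thus the moments of \(\nu_\alpha\), and they determine it.  Hence
\(\E\mu_{A/\sqrt\alpha}\to\nu_\alpha\), and Lemma~\ref{lem:concentration}
applies.

Conversely, suppose that \(d\) is constant along a subsequence.  Two points
within angle \(\theta/2\) of a third form a triangle with it.  Also
\(\capm(\theta/2)\ge2^{-D}p\), because \(\sin(u/2)\ge\frac12\sin u\).  Along the
subsequence, the third moment in \eqref{eq:sparse-moments} is therefore at least
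\((1-o(1))4^{-D}\sqrt\alpha\).  The fourth moment is bounded, so convergence to
\(\nu_\alpha\) would force the third moment to tend to \(m_3=0\).  This
contradiction proves Theorem~\ref{thm:constant}.\qed

\appendix
\numberwithin{equation}{section}

\section{Harmonic estimates for spherical caps}\label{sec:caps}

We keep the notation \eqref{eq:b} and \eqref{eq:energy}.  Let \(\phi_k(t)\) be
the zonal harmonic of degree \(k\), written as a function of the angle and
normalized in \(L^2(w\,dt)\).  Then
\begin{equation}\label{eq:sturm}
 (w\phi_k')'=-\Lambda_kw\phi_k,\qquad
 a_k=\Bigl(\int_0^\theta\phi_kw\,dt\Bigr)^2 .
\end{equation}
The first estimate is nonasymptotic and holds in every dimension.

\begin{appendixlemma}[Resolvent bounds]\label{lem:resolvent}
Let \(s>0\), \(r=\sqrt{b^2+s}\), and \(\rho=r\sin\theta/\sqrt D\).  Then
\[
 F(s)\le\frac{w_\theta}{2r},\qquad\text{and}\qquad
 F(s)\ge\frac{w_\theta}{2r}\,e^{-2/\rho}\tanh\sqrt\rho\quad\text{if }\rho\ge4 .
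\]
\end{appendixlemma}

\begin{proof}
Minimizing separately over each coefficient of \(u=\sum_ku_k\phi_k\) gives
\begin{equation}\label{eq:variational}
 F(s)=\min_u\int_0^\pi\Bigl[\bigl(\1_{\{t\le\theta\}}-u(t)\bigr)^2
 +s^{-1}u'(t)^2\Bigr]w(t)\,dt,
\end{equation}
where \(u\) ranges over zonal functions in \(H^1(S^{d-1})\).  We compare this
with the same problem for an exponential weight.  For \(0<\ell\le\infty\),
\begin{equation}\label{eq:model}
 \min_u\int_{-\ell}^\ell\Bigl[\bigl(\1_{\{x\le0\}}-u(x)\bigr)^2
 +s^{-1}u'(x)^2\Bigr]e^{2bx}\,dx=\frac{\tanh(r\ell)}{2r}.
\end{equation}
To check this for finite \(\ell\), fix \(u(0)=u_0\).  On \([-\ell,0]\), the
optimal \(y=1-u\) solves \(y''+2by'=sy\) with \(y'(-\ell)=0\).  It is therefore a
multiple of
\[
 e^{-bx}\bigl[r\cosh(r(x+\ell))+b\sinh(r(x+\ell))\bigr],
\]
and its cost is \(y(0)y'(0)/s=(1-u_0)^2/(r\coth(r\ell)+b)\).  In the same way,
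the interval \([0,\ell]\) costs \(u_0^2/(r\coth(r\ell)-b)\).  Minimizing the sum
over \(u_0\) gives \eqref{eq:model}.  For \(\ell=\infty\) the computation is the
same, with \(1-u\) proportional to \(e^{(r-b)x}\) on the left and \(u\)
proportional to \(e^{-(r+b)x}\) on the right.  This minimizer is bounded and
Lipschitz.

We have \((\log w)'(\theta)=2b\) and \((\log w)''(t)=-(D-1)/\sin^2t\le0\).  Thus
\(w(\theta+x)\le w_\theta e^{2bx}\) whenever \(0<\theta+x<\pi\).  Using the
minimizer for \(\ell=\infty\) as a test function in \eqref{eq:variational} proves
the upper bound.

For the lower bound, take \(\ell=\sqrt\rho/r=\sin\theta/\sqrt{\rho D}\), which is
at most \(\frac12\sin\theta\).  For \(|x|\le\ell\) we have
\(\sin(\theta+x)\ge\frac12\sin\theta\), so Taylor's formula gives
\[
 w(\theta+x)\ge w_\theta e^{2bx}\exp\bigl(-2D\ell^2/\sin^2\theta\bigr)
 =w_\theta e^{2bx}e^{-2/\rho}.
\]
Restrict the integral in \eqref{eq:variational} to \(|t-\theta|\le\ell\) and
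apply \eqref{eq:model}.
\end{proof}

A Tauberian argument of Karamata's type turns these bounds into tail asymptotics.

\begin{appendixlemma}[Tail of the harmonic mass]\label{lem:tail}
Let \(D\), \(\theta\) and \(\Lambda\) vary along a sequence with
\(\Lambda\ge b^2\) and \(\Lambda\sin^2\theta/D\to\infty\).  Then
\[
 \sum_{k:\,\Lambda_k>\Lambda}a_k\sim
 \frac{w_\theta}{\pi\sqrt\Lambda}\cdot
 \frac{\arcsin(b/\sqrt\Lambda)}{b/\sqrt\Lambda},
\]
where the last fraction equals one if \(b=0\).
\end{appendixlemma}

\begin{proof}
Passing to a subsequence, assume that \(b/\sqrt\Lambda\to\gamma\in[0,1]\).  On
the compact interval \([0,\infty]\), consider the measures
\[
 \zeta_n=\frac{2\sqrt\Lambda}{w_\theta}\sum_ka_k
 \frac{\Lambda_k}{\Lambda_k+\Lambda}\,\delta_{\Lambda_k/\Lambda}.
\]
For fixed \(t>0\), Lemma~\ref{lem:resolvent} applies with \(s=t\Lambda\) and
\(\rho\to\infty\).  It gives
\[
 \int\frac{x+1}{x+t}\,d\zeta_n(x)=\frac{2\sqrt\Lambda}{w_\theta}F(t\Lambda)
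 \longrightarrow\frac1{\sqrt{\gamma^2+t}}
 =\int_{\gamma^2}^\infty\frac{dx}{\pi(x+t)\sqrt{x-\gamma^2}} .
\]
The case \(t=1\) shows that the total masses are bounded.  Let \(\zeta\) be a
weak limit point.  The integrand equals one at infinity, so letting
\(t\to\infty\) shows that \(\zeta(\{\infty\})=0\).  By uniqueness of the
Stieltjes transform,
\[
 (x+1)\,d\zeta(x)=\frac{\1_{\{x>\gamma^2\}}\,dx}{\pi\sqrt{x-\gamma^2}} .
\]
Hence \(\zeta_n\to\zeta\).  The function \((1+1/x)\1_{\{x>1\}}\) is bounded and
continuous \(\zeta\)-almost everywhere.  Integrating it gives
\[
 \frac{2\sqrt\Lambda}{w_\theta}\sum_{\Lambda_k>\Lambda}a_k\longrightarrow
 \int_1^\infty\frac{dx}{\pi x\sqrt{x-\gamma^2}}
 =\frac2\pi\cdot\frac{\arcsin\gamma}\gamma .\qedhere
\]
\end{proof}

We now express the answer in terms of \(p\).  Recall that
\(k_*=D(e^{L/D}-1)/2\).

\begin{appendixlemma}[Small caps in growing dimension]\label{lem:parameters}
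If \(p\to0\) and \(D\to\infty\), then
\[
 D\cos^2\theta\to\infty,\qquad w_\theta\sim2bp,\qquad b^2\sim k_*(k_*+D).
\]
Moreover, for every sequence of integers \(j\ge0\),
\[
 V(j)\sim\frac{2p}\pi\arcsin\frac b{\sqrt{\max\{b^2,\Lambda_j\}}} .
\]
\end{appendixlemma}

\begin{proof}
The variable \(\sqrt D\,\ip{X_1}{X_2}\) converges in law to a standard Gaussian.
So \(p\to0\) forces \(\sqrt D\cos\theta\to\infty\), which means that
\(b\sin\theta/\sqrt D\to\infty\).  As \(s\downarrow0\), \(F(s)\) tends to
\(\sum_{k\ge1}a_k=p-p^2\).  Lemma~\ref{lem:resolvent} therefore gives
\(p\sim w_\theta/(2b)\).

Since \(c_D\sim\sqrt{D/(2\pi)}\), we obtain
\(p\sim\sin^D\theta/\sqrt{2\pi D\cos^2\theta}\).  With \(u=-D\log\sin\theta\),
this says
\[
 L=u+\tfrac12\log(2\pi D\cos^2\theta)+o(1).
\]
For large \(n\) we have \(1\le D\cos^2\theta\le\min\{D,2u\}\), so
\(L-u=o(\min\{D,u\})\).  The derivative of \(\log(e^x-1)\) is at most \(1+1/x\).
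Hence \(\cot^2\theta=e^{2u/D}-1\sim e^{2L/D}-1\), and
\(b^2\sim\frac14D^2(e^{2L/D}-1)=k_*(k_*+D)\).

When \(\Lambda_j\ge b^2\), the formula for \(V(j)\) is Lemma~\ref{lem:tail} with
\(\Lambda=\Lambda_j\).  When \(\Lambda_j<b^2\), that lemma with \(\Lambda=b^2\)
gives \(p\ge V(j)\ge(1-o(1))w_\theta/(2b)\sim p\).
\end{proof}

The last estimate uses an inequality of Nevai, Erd\'elyi and
Magnus~\cite[Theorem~1]{nevai}.  If \(\psi\) is an orthonormal polynomial for the
weight \(W(x)=(1-x)^{\alpha_1}(1+x)^{\alpha_2}\), where
\(\alpha_1,\alpha_2\ge-1/2\), then
\begin{equation}\label{eq:nem}
 \max_{|x|\le1}\sqrt{1-x^2}\,W(x)\psi(x)^2
 \le\frac{2e}\pi\Bigl(2+\sqrt{\alpha_1^2+\alpha_2^2}\Bigr).
\end{equation}
The left side does not change if \(W\) is multiplied by a constant and \(\psi\)
is renormalized.

\begin{appendixlemma}[Individual coefficients]\label{lem:pointwise}
For all \(D\ge1\) and \(k\ge1\), we have \(a_k\le CDw_\theta/\Lambda_k\).
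\end{appendixlemma}

\begin{proof}
By \eqref{eq:sturm}, \(a_k=w_\theta^2\phi_k'(\theta)^2/\Lambda_k^2\), and the
functions \(\phi_k'/\sqrt{\Lambda_k}\) are orthonormal in \(L^2(w\,dt)\).  Each
has the form \(\sin t\,\psi_{k-1}(\cos t)\), where \(\psi_{k-1}\) is a polynomial
of degree \(k-1\).  These polynomials are thus orthonormal for the weight
\(c_D(1-x^2)^{D/2}\).  Inequality~\eqref{eq:nem} at \(x=\cos\theta\) gives
\(w_\theta\phi_k'(\theta)^2\le CD\Lambda_k\), and the lemma follows.
\end{proof}

\end{document}
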